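\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{All Magnetized Inhomogeneous Bianchi Type-I Cosmological Models with Uniform Expansion and Variable Magnetic Permeability in Lyra Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inhomogeneous Bianchi type-I model with a perfect fluid, a magnetic field $F_{12}$ and variable magnetic permeability is studied in Lyra geometry. Earlier solutions assumed that the expansion $\Theta$ is proportional to the shear eigenvalue $\sigma^1_1$ and that the metric potentials separate. Here the first assumption is weakened to $\Theta=\Theta(t)$, the second is dropped, and all smooth solutions are found. They form four separable classes, each containing arbitrary functions, and exactly one non-separable family, which has Gaussian potentials and no magnetic field. Thus uniform expansion forces every magnetized model to be separable. This hypothesis cannot be omitted: non-separable magnetized models are constructed in which the density, the permeability and the square of the displacement field are positive everywhere.
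\end{abstract}

\section{Introduction}

Exact inhomogeneous cosmologies allow spatial structure to be studied without perturbation theory. The Lema\^itre--Tolman and Szekeres models are the standard examples, and many others are surveyed by Krasi\'nski \cite{kra}. For metrics with two commuting Killing vectors, the usual method is separation of variables, which Ruiz and Senovilla \cite{ruiz} developed systematically for perfect fluids. Separation can miss solutions. Mars \cite{mars} found non-separable families when he classified the diagonal perfect fluid models in which the ratio of the two Killing norms is constant along the flow.

A primordial magnetic field singles out a direction in space, so it is a natural source for such metrics. Magnetized models have also been studied in the geometry of Lyra \cite{lyra}, where the field equations of Sen \cite{sen} are
\begin{equation}\label{sen}
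R_{ij}-\tfrac12 g_{ij}R+\tfrac32\phi_i\phi_j-\tfrac34 g_{ij}\phi_k\phi^k=-\chi T_{ij}.
\end{equation}
Here $\phi_i$ is the displacement vector and $\chi=8\pi G$.

Ali and Rahaman \cite{ali} studied (\ref{sen}) for the inhomogeneous Bianchi type-I metric (\ref{metric}) below. They took $\Theta$ proportional to $\sigma^1_1$, assumed separable potentials, and obtained families with finitely many parameters whose spatial profiles are powers of $\cosh$ or $\cos$. Abdel-Megied, Gad and Hegazy \cite{gad} used the same proportionality, with separable potentials whose product $BC$ depends on time only. Pradhan and Mathur \cite{pradhan} had treated this metric in conformal time, giving $B$ and $C$ a common spatial factor. Each of these papers assumes separation, and none determines what is lost by doing so.

This paper finds all solutions with \emph{uniform expansion}, meaning $\partial\Theta/\partial x=0$. This condition is weaker than the proportionality used in \cite{gad,ali}, and no ansatz for the potentials is made. The main step is the non-separable case, which turns out to contain a single one-parameter family.

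Section 2 sets up the field equations and Section 3 solves them. Section 4 gives the physical quantities and shows that the hypothesis on $\Theta$ is needed. Section 5 concludes.

\section{The metric and field equations}

The line element is
\begin{equation}\label{metric}
ds^2=dt^2-A^2(t)\,dx^2-B^2(x,t)\,dy^2-C^2(x,t)\,dz^2 .
\end{equation}
Introduce conformal time by $d\eta=dt/A$. The potentials are positive $C^\infty$ functions on an open rectangle $\Omega$, possibly unbounded, of the $(\eta,x)$ plane. A dot means $d/dt$, and a prime is the derivative of a function of one variable with respect to its argument. Put
\[
\alpha(\eta)=\ln A,\qquad b=\ln(B/A),\qquad c=\ln(C/A),\qquad W=BC .
\]
The co-moving velocity $\partial_t$ is geodesic and irrotational, with
\begin{equation}\label{theta}
\Theta=\frac{3\alpha'+b_\eta+c_\eta}{A},\qquad \sigma^1_1=\frac{\dot A}{A}-\frac{\Theta}{3}.
\end{equation}

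The displacement vector is $\phi_i\,dx^i=\beta(x,t)\,dt$. The electromagnetic tensor has the single component $F_{12}$. The homogeneous Maxwell equations give $F_{12}=F_{12}(x)$, and the remaining ones define the current. With permeability $\bar\mu(x,t)$,
\begin{equation}\label{stress}
T^j_i=\mathrm{diag}(\rho,-p,-p,-p)+\frac{\M}{2\chi}\,\mathrm{diag}(1,-1,-1,1),
\qquad \M=\frac{\chi F_{12}^2}{\bar\mu A^2B^2}.
\end{equation}
The diagonal components of (\ref{sen}) are
\begin{align}
A^2\big(\chi\rho+\tfrac34\beta^2+\tfrac12\M\big)&=-\frac{B_{xx}}B-\frac{C_{xx}}C+\frac{B_\eta C_\eta-B_xC_x}{BC}+\alpha'\frac{W_\eta}{W},\label{e00}\\
A^2\big(\chi p+\tfrac34\beta^2+\tfrac12\M\big)&=-\frac{B_{\eta\eta}}B-\frac{C_{\eta\eta}}C-\frac{B_\eta C_\eta-B_xC_x}{BC}+\alpha'\frac{W_\eta}{W},\label{e11}\\
A^2\big(\chi p+\tfrac34\beta^2+\tfrac12\M\big)&=\frac{C_{xx}-C_{\eta\eta}}{C}-\alpha'',\label{e22}\\
A^2\big(\chi p+\tfrac34\beta^2-\tfrac12\M\big)&=\frac{B_{xx}-B_{\eta\eta}}{B}-\alpha''.\label{e33}
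\end{align}
The off-diagonal component, and the difference of (\ref{e22}) and (\ref{e11}), involve the metric alone:
\begin{align}
&b_{x\eta}+c_{x\eta}+b_xb_\eta+c_xc_\eta=0,\label{E1}\\
&b_{\eta\eta}+\frac{W_\eta}{W}\,b_\eta+c_{xx}+c_x(c_x-b_x)=0.\label{E2}
\end{align}
These are the equations $E_1=0$ and $E_2=0$ of \cite{ali}.\footnote{The factor $\dot A/A^2$ printed in $E_1$ in \cite{ali} should be $\dot A/A$, as in \cite{gad}. Also, the magnetic term in \cite{gad,ali} has the opposite sign to that in (\ref{stress}). I follow \cite{pradhan} on this sign, so that positive $\bar\mu$ means positive magnetic energy. The choice does not affect (\ref{E1}) and (\ref{E2}).}

Take the equation of state $p=\lambda\rho$ with $0\le\lambda\le1$. Subtracting (\ref{e11}) from (\ref{e00}), and (\ref{e33}) from (\ref{e11}), the other three equations become
\begin{align}
\chi(1-\lambda)A^2\rho&=\frac{W_{\eta\eta}-W_{xx}}{W},\label{rho}\\
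A^2\M&=-c_{\eta\eta}-\frac{W_\eta}{W}\,c_\eta-b_{xx}-b_x(b_x-c_x),\label{mag}\\
\tfrac34A^2\beta^2&=\frac{B_{xx}-B_{\eta\eta}}{B}-\alpha''+\tfrac12A^2\M-\lambda\chi A^2\rho.\label{beta}
\end{align}
For $\lambda<1$ they determine $\rho$, $\M$ and $\beta^2$ from the metric. For $\lambda=1$ they add the restriction $W_{\eta\eta}=W_{xx}$, and determine $\M$ and $\chi\rho+\frac34\beta^2$.

A \emph{solution} will therefore mean a metric satisfying (\ref{E1}) and (\ref{E2}). The signs of the sources are considered in Section 4. A solution is \emph{magnetized} if $\M\not\equiv0$. It is \emph{separable} if $B$ and $C$ are each a function of $x$ times a function of $t$. Metrics are identified under translations of $\eta$ and $x$, the reflection $x\to-x$, a common rescaling of $\eta$ and $x$, and rescalings of $y$ and $z$.

\section{Solutions of the field equations}

The proportionality of $\Theta$ and $\sigma_1^1$ is imposed in \cite{ali} in the form
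\begin{equation}\label{prop}
W_\eta/W=a\,\alpha',\qquad\text{equivalently}\qquad 3(1+a)\,\sigma^1_1=(2-a)\,\Theta,
\end{equation}
with a constant $a$, called $a_1$ there. It gives $\Theta=(1+a)\dot A/A$, so the expansion is uniform. From now on only $\Theta_x=0$ is assumed. By (\ref{theta}) this means $(b+c)_{x\eta}=0$, that is,
\[
b=\xi(x)-\tau(\eta)+\psi(\eta,x),\qquad c=\xi(x)-\tau(\eta)-\psi(\eta,x).
\]
Adding constants to $\xi$, $\tau$ or $\psi$ only rescales $y$ and $z$. Equations (\ref{E1}) and (\ref{E2}) become
\begin{align}
\psi_\eta\psi_x&=\tau'\xi',\label{P1}\\
(\psi_\eta-\tau')_\eta+2(\alpha'-\tau')(\psi_\eta-\tau')&=(\psi_x-\xi')_x-2\psi_x(\psi_x-\xi').\label{P2}
\end{align}
The solution is separable exactly when $\psi_{x\eta}\equiv0$.

\bigskip
\noindent\textbf{The separable case.}
Write $b=b_1(x)+b_2(\eta)$ and $c=c_1(x)+c_2(\eta)$. Let $\mathcal X\subset\mathbb R^2$ be the span of all the vectors $(b_1'(x),c_1'(x))$, and $\mathcal T$ the span of all the vectors $(b_2'(\eta),c_2'(\eta))$. Equation (\ref{E1}) says that $\mathcal X$ and $\mathcal T$ are orthogonal.

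If $\mathcal X=0$, the metric is independent of $x$, and (\ref{E2}) reads $(Wb')'=0$.

If $\mathcal T=0$, then (\ref{E2}) integrates to $(e^c)'=k\,e^b$ with a constant $k$. For $k=0$, the function $c$ is constant and $b(x)$ is free. For $k\neq0$, a reflection and a rescaling give $e^c=f(x)$ and $e^b=f'(x)$.

Otherwise $\mathcal X$ and $\mathcal T$ are perpendicular lines. If $\mathcal X$ is spanned by $(1,0)$, then $b=X(x)$ and $c=T(\eta)$, and (\ref{E2}) holds identically. If not, $\mathcal X$ is spanned by some $(m,1)$ and $\mathcal T$ by $(1,-m)$. Then $b=T(\eta)+mX(x)$ and $c=X(x)-mT(\eta)$. With $N=A^2e^{(1-m)T}$, equation (\ref{E2}) splits into
\begin{equation}\label{sep}
(NT')'=KN,\qquad X''+(1-m)X'^2=-K,
\end{equation}
where $K$ is constant. For $m\ne1$ the second equation is linear in $h=e^{(1-m)X}$.

\bigskip
\noindent\textbf{The non-separable case.}
Suppose that the open set $U=\{\psi_{x\eta}\neq0\}$ is not empty. Steps 1--4 take place in an arbitrary non-empty open subset of $U$, which is shrunk when necessary. Step 5 returns to all of $\Omega$.

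\medskip
\noindent\emph{Step 1. Reduction to linear equations.}
Neither $\psi_x$ nor $\psi_\eta$ vanishes on an open subset of $U$. By (\ref{P1}) we may therefore assume $\tau'\xi'\ne0$ and use $(\tau,\xi)$ as coordinates. Metric functions are used as coordinates in a similar way in \cite{mars}. Define
\[
P_1(\tau)=\tau'^2,\qquad P_2(\tau)=\tau''+2(\alpha'-\tau')\tau',\qquad Q(\xi)=\xi'^2>0,\qquad s=\psi_\xi .
\]
Equation (\ref{P1}) says that $\psi_\tau=1/s$, and (\ref{P2}) becomes
\begin{equation}\label{P3}
P_1\,(1/s)_\tau+P_2\,(1/s-1)=Q\,s_\xi+(s-1)\big(\tfrac12Q'-2sQ\big).
\end{equation}

We have $s_\tau=\psi_{\xi\tau}\ne0$, and equality of mixed derivatives gives $s_\xi=-s^2s_\tau\neq0$. Hence any two of $\tau,\xi,s$ are local coordinates. Let $(\xi,s)$ range over a product of intervals $I\times J$ with $0,1\notin J$. The level curves of $s$ have slope $d\xi/d\tau=1/s^2$, so
\begin{equation}\label{lines}
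s^2\xi=\tau+g(s)
\end{equation}
for a smooth function $g$ on $J$. Differentiating (\ref{lines}) gives
\[
s_\tau=s/S,\qquad s_\xi=-s^3/S,\qquad S=2\tau+2g-sg'=2s^2\xi-sg'\neq0 .
\]
Set
\[
\zeta(s)=(1-s)(2g-sg'),\qquad Z=(1-s)S=2(1-s)\tau+\zeta(s).
\]
Multiplied by $-sS$, equation (\ref{P3}) takes the form
\begin{equation}\label{main}
P_1(\tau)-P_2(\tau)Z=Y[Q],\qquad\text{where}\quad
Y[\Phi]=s^4\Phi+Z\big(\tfrac12s\,\Phi'-2s^2\Phi\big)
\end{equation}
for any function $\Phi(\xi)$.

Let $\partial$ denote differentiation with respect to $s$ at fixed $\tau$. The operator
\[
\mathcal L=(2\tau-\zeta')\,\partial^2+\zeta''\,\partial
\]
annihilates $1$ and $Z$, and commutes with multiplication by functions of $\tau$. Hence $\mathcal LY[Q]=0$. After substituting $\tau=s^2\xi-g(s)$, the expression $L_s\Phi:=\mathcal LY[\Phi]$ is, for each $s$, a linear ordinary differential operator in $\xi$ applied to $\Phi$. Thus
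\begin{equation}\label{LQ}
L_sQ=0\quad\text{on } I,\quad\text{for every } s\in J .
\end{equation}

To find the leading coefficients of $L_s$, put $\vartheta=\xi\,d/d\xi$. In the coordinates $(\xi,s)$,
\[
\partial=\frac{\partial}{\partial s}-\Big(\frac2s-\frac{g'}{s^2\xi}\Big)\vartheta,\qquad
Y[\Phi]=\frac{sZ}{2\xi}\,\vartheta\Phi+(s^4-2s^2Z)\,\Phi .
\]
As $\xi\to\infty$ we have $Z=2s^2(1-s)\xi+O(1)$ and $2\tau-\zeta'=2s^2\xi+O(1)$. Applying $\partial$ does not raise the degree in $\xi$ of the coefficients. Therefore $L_s=\sum_{j=0}^3\ell_j\vartheta^j$, where the $\ell_j$ are real Laurent polynomials in $\xi$ with
\begin{equation}\label{ell}
\ell_3=8s^3(1-s)\xi+O(1),\quad \ell_2=-32s^4(1-s)\xi^2+O(\xi),\quad \ell_1,\ell_0=O(\xi^2).
\end{equation}

\medskip
\noindent\emph{Step 2. A common formal solution.}
Two classical facts are needed; see \cite[Chapters 2 and 3]{put}.
\begin{enumerate}
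\item[(F1)] Every left ideal of the ring $\mathbb C(\xi)[d/d\xi]$ is generated by one operator.
\item[(F2)] (Fabry's theorem.) Every operator of positive order in this ring annihilates a formal series
\[
\Phi=e^{E(\xi)}\,\xi^\nu\big(1+e_1\xi^{-1/l}+e_2\xi^{-2/l}+\cdots\big),
\]
where $l$ is a positive integer, $\nu,e_j\in\mathbb C$, and $E$ is a polynomial in $\xi^{1/l}$ without constant term.
\end{enumerate}
The operators that annihilate $Q$ on $I$, away from finitely many points, form a left ideal. By (\ref{LQ}) it contains every $L_s$. Its generator has positive order because $Q>0$, and every $L_s$ is a left multiple of it. Applying (F2) to the generator gives one series $\Phi$, independent of $s$, with
\begin{equation}\label{LPhi}
L_s\Phi=0\quad\text{for every } s\in J .
\end{equation}
This argument is algebraic. It needs neither convergence of $\Phi$ nor continuation of $Q$ beyond $I$.

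Suppose $E\ne0$, so that $\vartheta E=\gamma\xi^r+\text{lower powers}$, with $\gamma\neq0$ and $r>0$. Then $\vartheta^j\Phi/\Phi=\gamma^j\xi^{jr}+\text{lower powers}$. By (\ref{ell}), the coefficient of $\xi^{\max(1+3r,\,2+2r)}$ in $L_s\Phi/\Phi$ is
\[
\begin{cases}
8s^3(1-s)\gamma^3, & r>1,\\
8s^3(1-s)\gamma^2(\gamma-4s), & r=1,\\
-32s^4(1-s)\gamma^2, & r<1 .
\end{cases}
\]
None of these vanishes for all $s\in J$. Hence $E=0$. Since $L_s$ shifts exponents by integers, the terms of $\Phi$ with exponents in $\nu+\mathbb Z$ satisfy (\ref{LPhi}) by themselves. So we may take
\[
\Phi=\xi^\nu(1+d_1\xi^{-1}+d_2\xi^{-2}+\cdots).
\]

The action of $L_s$ on a power of $\xi$ can be computed by inserting $\xi=(\tau+g)/s^2$ and expanding for large positive $\tau$. These binomial expansions converge locally uniformly in $s$ and may be differentiated term by term. The leading term of $Y[\xi^\nu]$ is $-4(1-s)|s|^{\delta}\tau^{\nu+1}$, where $\delta=2-2\nu$. The coefficient of $\tau^{\nu+2}$ in $L_s\Phi$ is therefore
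\[
-8\,\frac{d^2}{ds^2}\big[(1-s)|s|^\delta\big]=-8\,\delta\,|s|^{\delta-2}\big[(\delta-1)-(\delta+1)s\big].
\]
This vanishes on $J$ only if $\delta=0$, so $\nu=1$. The operators $L_s$ are real, so we may replace the $d_j$ by their real parts. Finally, replace $\xi$ by $\xi+d_1$ and $g$ by $g+d_1s^2$, which preserves (\ref{lines}), $Z$ and $\mathcal L$. We arrive at
\begin{equation}\label{Phi}
\Phi=\xi+d_2\,\xi^{-1}+O(\xi^{-2}).
\end{equation}

\medskip
\noindent\emph{Step 3. Determination of $g$.}
From (\ref{main}),
\[
Y[\xi]=s^2(\tau+g)+Z\big(\tfrac12s-2g\big)-2\tau Z,\qquad Y[\xi^{-1}]=-4(1-s)s^4+O(\tau^{-1}).
\]
The remaining terms of (\ref{Phi}) contribute $O(\tau^{-1})$. Hence
\[
Y[\Phi]=-2\tau Z+Y_1(s)\,\tau+Y_0(s)+O(\tau^{-1}),
\]
where
\[
Y_1=s-4(1-s)g,\qquad Y_0=s^2g+\zeta\big(\tfrac12s-2g\big)-4d_2(1-s)s^4 .
\]
Since $\mathcal L(\tau Z)=0$, equation (\ref{LPhi}) gives
\begin{equation}\label{orders}
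0=2Y_1''\,\tau^2+\big(2Y_0''-\zeta'Y_1''+\zeta''Y_1'\big)\tau+O(1).
\end{equation}

The $\tau^2$ term shows that $(1-s)g$ is affine, so $g=g_0+g_1/(1-s)$ with constants $g_0,g_1$. Absorb $g_0$ into $\tau$. Then
\[
Y_1'=1,\qquad \zeta=2g_1-\frac{g_1s}{1-s}.
\]
The $\tau$ term of (\ref{orders}) now says that the rational function $2Y_0+\zeta$ is affine on $J$, and hence affine identically. In its Laurent expansion at $s=1$, only the term $-4\zeta g$ contributes to $(1-s)^{-2}$, with coefficient $4g_1^2$. Therefore $g_1=0$, and $g\equiv0$.

\medskip
\noindent\emph{Step 4. Determination of the metric.}
We return to the actual function $Q$. Now $\tau=s^2\xi\ne0$, $\zeta=0$ and $Z=2(1-s)\tau$. Equation (\ref{LQ}) reads $\partial^2Y[Q]=0$, where
\[
Y[Q]=s^4(1-\vartheta)Q+s^3\vartheta Q-4\tau(s^2-s^3)Q .
\]
For any function $H(\xi)$ we have $s^2\partial^2(s^jH)=s^j(j-2\vartheta)(j-1-2\vartheta)H$. With $Q_1=(1-\vartheta)Q$, this gives
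\begin{align*}
0=s^2\partial^2Y[Q]={}&2s^3\,\vartheta(3-2\vartheta)Q_1+8s^5\,\xi\,(3-2\vartheta)Q_1\\
&+s^4\big[(4-2\vartheta)(3-2\vartheta)Q_1-8\xi\,(1-2\vartheta)Q_1\big].
\end{align*}
The variables $\xi$ and $s$ are independent. The $s^5$ term gives $(3-2\vartheta)Q_1=0$, and the $s^4$ term then gives $(1-2\vartheta)Q_1=0$. Thus $Q_1=0$, so $Q=4\kappa\xi$ with a constant $\kappa\ne0$. Equation (\ref{main}) becomes
\[
P_1-2(1-s)\tau P_2=4\kappa\tau-4\kappa(1-s)\tau(1+4\tau),
\]
whence $P_1=4\kappa\tau$ and $P_2=2\kappa(1+4\tau)$.

After translating $\eta$ and $x$, the equations $\tau'^2=4\kappa\tau$ and $\xi'^2=4\kappa\xi$ give $\tau=\kappa\eta^2$ and $\xi=\kappa x^2$. The formula for $P_2$ gives $\alpha'=2\tau'$. Also $s^2=\eta^2/x^2$, and reflecting $x$ if necessary makes $s=\eta/x$. Then $\psi_x=s\xi'=2\kappa\eta$ and $\psi_\eta=\tau'/s=2\kappa x$. Up to additive constants, which rescalings remove,
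\begin{equation}\label{gauss}
\alpha=2\kappa\eta^2,\qquad \tau=\kappa\eta^2,\qquad \xi=\kappa x^2,\qquad \psi=2\kappa\eta x .
\end{equation}
Conversely, (\ref{gauss}) satisfies (\ref{P1}) and makes both sides of (\ref{P2}) equal to $-2\kappa+8\kappa^2\eta(x-\eta)$.

\medskip
\noindent\emph{Step 5. Extension to $\Omega$.}
By Steps 1--4, all third derivatives of $\alpha,b,c$ vanish on a dense subset of $U$, and hence on $U$. So $\psi_{x\eta}$ is a non-zero constant on each component of $U$. By continuity, such a component is closed in $\Omega$ as well as open. Thus $U=\Omega$, the functions $\alpha,b,c$ are quadratic polynomials on $\Omega$, and (\ref{gauss}) holds throughout.

\bigskip
The two cases together prove the following result.

\begin{theorem}\label{thm1}
Up to the identifications of Section 2, the smooth solutions on $\Omega$ with $\Theta_x=0$ are exactly Solutions (1)--(5) below. Only Solution (5) is non-separable.
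\end{theorem}

In this list $k,K,m,\kappa$ are constants, and the separable classes may overlap.

\medskip
\noindent\textbf{Solution (1):} For arbitrary positive $A(\eta)$ and $W(\eta)$,
\[
B=A\exp\Big(k\int\frac{d\eta}{W}\Big),\qquad C=\frac WB .
\]

\noindent\textbf{Solution (2):} For arbitrary $A(\eta)>0$, $X(x)$ and $T(\eta)$,
\[
B=A\,e^{X},\qquad C=A\,e^{T}.
\]

\noindent\textbf{Solution (3):} For arbitrary $A(\eta)>0$ and $f(x)$ with $f>0$ and $f'>0$,
\[
B=A\,f',\qquad C=A\,f .
\]

\noindent\textbf{Solution (4):} For arbitrary $N(\eta)>0$,
\begin{gather*}
A^2=Ne^{(m-1)T},\qquad B=A\,e^{T+mX},\qquad C=A\,e^{X-mT},\\
T=\int\frac1N\Big(k+K\int N\,d\eta\Big)d\eta .
\end{gather*}
If $m=1$, then $X$ is any polynomial with $X''=-K$. If $m\ne1$, then $X=(\ln h)/(1-m)$, where $h(x)$ is any positive solution of $h''=(m-1)Kh$.

\medskip
\noindent\textbf{Solution (5):} For $\kappa\neq0$,
\[
ds^2=e^{4\kappa\eta^2}(d\eta^2-dx^2)-e^{2\kappa(\eta+x)^2}dy^2-e^{2\kappa(\eta-x)^2}dz^2 .
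\]

It remains to impose the stronger condition (\ref{prop}). If $A$ is constant, the value of $a$ is immaterial and we take $a=2$. In Solutions (1) and (2), the condition fixes $W$ and $T$ respectively. Solution (3) has $a=2$, and Solution (5) has $a=1$. In Solution (4) the condition is
\[
(1-m)T'=(a-2)\alpha' .
\]
For $a=2$, either $m=1$, or $T$ is constant and we are in the case $\mathcal T=0$ treated above. For $a\ne2$ we need $m\ne1$. Putting $n=1/(1-m)$ and $k_0=-K/n$, we get $T=n(a-2)\alpha$ up to a constant. Then (\ref{sep}) becomes $\alpha''+a\alpha'^2=k_0/(2-a)$ and $h''=k_0h$. Since $\alpha'=\dot A$ and $\alpha''=A\ddot A$, this proves:

\begin{corollary}\label{cor}
The solutions satisfying (\ref{prop}) are exactly the following.
\begin{enumerate}
\item[(i)] For any $a$: Solution (1) with $W=A^a$, and Solution (2) with $C=A^{a-1}$.
\item[(ii)] For $a=2$: Solution (3), and Solution (4) with $m=1$.
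\item[(iii)] For $a\neq2$, with constants $n\ne0$ and $k_0$:
\begin{gather*}
B=A^{1+n(a-2)}h^{n-1},\qquad C=A^{1-(n-1)(a-2)}h^{n},\\
h''=k_0h,\qquad A\ddot A+a\dot A^2=\frac{k_0}{2-a}.
\end{gather*}
\item[(iv)] For $a=1$: Solution (5).
\end{enumerate}
\end{corollary}

The families of \cite{ali} are the members of (iii) in which $h$ is a hyperbolic or ordinary cosine, with $a_3=2n-1$ and $c_5=k_0$ in the notation used there. Their special value $a_3=-1$ falls under (i). The separated form used in \cite{gad} corresponds to $m=-1$ in Solution (4), and that of \cite{pradhan} to $m=1$.

No priority is claimed for individual separable metrics. Solution (1) is the ordinary Bianchi type-I model, and Solution (3) belongs to the shear-free geodesic space-times studied by Coley and McManus \cite{coley}. The new statement is that the list is complete. I also know of no earlier appearance of Solution (5).

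\section{Physical properties of the models}

\noindent\textbf{For Solutions (1)--(4).}
Here $W=W_1(\eta)W_2(x)$, and (\ref{rho}) gives
\[
\chi(1-\lambda)A^2\rho=\frac{W_1''}{W_1}-\frac{W_2''}{W_2}.
\]
From (\ref{mag}), using (\ref{sep}) in the last line,
\begin{equation}\label{maglist}
A^2\M=\begin{cases}
-(Wc')'/W, & \text{Solution (1)},\\
-X''-X'^2-T''-(2\alpha'+T')T', & \text{Solution (2)},\\
f''/f-f'''/f', & \text{Solution (3)},\\
-2mX'', & \text{Solution (4)}.
\end{cases}
\end{equation}
The displacement field follows from (\ref{beta}). Where $\M\ne0$, the permeability is $\bar\mu=\chi F_{12}^2/(\M A^2B^2)$, with any non-vanishing $F_{12}(x)$.

\medskip
\noindent\textbf{For Solution (5).}
Both $B$ and $C$ satisfy the flat wave equation in $(\eta,x)$. Equations (\ref{e22}), (\ref{e33}) and (\ref{rho}) therefore give
\[
\M=0,\qquad \chi p+\tfrac34\beta^2=-\frac{4\kappa}{A^2},\qquad
\chi(1-\lambda)\rho=\frac{16\kappa^2(\eta^2-x^2)}{A^2}.
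\]
This requires $\lambda<1$. The expansion $\Theta=8\kappa\eta/A$ is uniform, but the density is inhomogeneous and is positive only for $|x|<|\eta|$. Since $\M=0$, Theorem \ref{thm1} has the following consequence.

\begin{corollary}\label{rigid}
Every magnetized solution with uniform expansion is separable. In particular, for magnetized models, separability follows from (\ref{prop}).
\end{corollary}

\noindent\textbf{Models with non-uniform expansion.}
For arbitrary functions $A(\eta)$, $T(\eta)$, $f(x)$ and a constant $\varepsilon$, subject only to $A,f',D>0$, let
\begin{equation}\label{family}
B=A\,f',\qquad C=A\,D,\qquad D=T(\eta)+\varepsilon f(x).
\end{equation}
Equation (\ref{E1}) holds because $b_\eta=0$ and $D_{x\eta}=0$. Equation (\ref{E2}) reduces to $D_{xx}=D_xf''/f'$, which also holds. Since $c_{x\eta}=-\varepsilon f'T'/D^2$, the solution is non-separable whenever $\varepsilon T'\not\equiv0$.

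The additive form of $D$ is familiar from the Szekeres metrics \cite{szek} and their generalizations \cite{kra}. There the two-metric $dx^2+f'^2dy^2$ has constant curvature. In (\ref{family}) its curvature $\K=-f'''/f'$ may vary.

Fix $\lambda<1$. Choose $f$ so that $dx^2+f'^2dy^2$, with $y$ an angle, is a smooth metric of revolution on the sphere satisfying
\begin{equation}\label{pinch}
1<\K<\frac{2}{1+\lambda}.
\end{equation}
Any small rotationally symmetric deformation of a round sphere with curvature in this interval will do. The function $f$ is even about each pole, so it is smooth on the sphere. Take
\begin{equation}\label{choice}
A^2=\sin\eta,\qquad T=1+\varepsilon\cos\eta,\qquad F_{12}=F_0f'(x),\qquad 0<\eta<\pi,
\end{equation}
with a constant $F_0\ne0$. The electromagnetic field is a multiple of the area form of the sphere, so it is smooth at the poles. Equations (\ref{rho})--(\ref{beta}) give
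\begin{align*}
\chi(1-\lambda)A^2\rho&=\K-1-\frac{3\varepsilon(\cos\eta+f'')}{D},\\
A^2\M&=\K+\frac{\varepsilon(2\cos\eta+f'')}{D},\\
\tfrac34A^2\beta^2&=\tfrac34\cot^2\eta+1-\K+\tfrac12A^2\M-\lambda\chi A^2\rho\\
&=\tfrac34\cot^2\eta+\frac{2-(1+\lambda)\K}{2(1-\lambda)}+O(\varepsilon).
\end{align*}
The functions $f$ and $f''$ are bounded, so the terms containing $\varepsilon$ tend to zero uniformly on the whole space-time as $\varepsilon\to0$. By (\ref{pinch}) and compactness of the sphere, all three quantities are positive for small $|\varepsilon|$. So is $\bar\mu=\chi F_0^2/(A^4\M)$. This proves:

\begin{theorem}\label{thm2}
Let $0\le\lambda<1$, and let $f$ define a smooth sphere satisfying (\ref{pinch}). For all sufficiently small $|\varepsilon|$, equations (\ref{family}) and (\ref{choice}) define a smooth magnetized model on $(0,\pi)\times S^2\times\mathbb R$ with $\rho>0$, $\bar\mu>0$ and $\beta^2>0$ everywhere. For $\varepsilon=0$ it belongs to Solution (2). For $\varepsilon\ne0$ it is non-separable.
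\end{theorem}

Thus Corollary \ref{rigid} fails without uniform expansion, even when all sources are positive.

\medskip
\noindent\textbf{The deceleration parameter.}
In (\ref{e00})--(\ref{e33}) the displacement field acts as a stiff fluid, as is well known; see for example \cite{hova}. Wherever $\Theta\neq0$, the Raychaudhuri equation \cite{ray} gives
\[
q=-1-\frac{3\Theta_t}{\Theta^2}=\frac{3}{2\Theta^2}\Big[4\sigma^2+\chi(\rho+3p)+3\beta^2+\M\Big],
\qquad \sigma^2=\tfrac12\sigma_{ij}\sigma^{ij}.
\]
Hence $q\ge0$ whenever $\rho$, $p$, $\beta^2$ and $\M$ are non-negative.

A transition to accelerated expansion is reported in \cite{ali} for the model with $a=1$ and $A^2\propto t^2-t_0^2$, after a shift of $t$. Its volume is proportional to $A^2$, so $\Theta=2t/(t^2-t_0^2)$ and
\[
q=\frac12+\frac{3t_0^2}{2t^2}.
\]
That model therefore decelerates at all times.

\section{Concluding remarks}

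Theorem \ref{thm1} gives every smooth solution of the model with uniform expansion, explicitly or by quadratures. Under the condition (\ref{prop}) of \cite{ali}, the full solution set is considerably larger than the families found there. It contains classes with arbitrary functions of time and space, and one non-separable family. That family has no magnetic field, so separation of variables is a consequence of the field equations for magnetized models.

The classification uses only (\ref{E1}) and (\ref{E2}), which do not contain $\rho$, $p$ or $\beta$. The same list therefore contains all metrics (\ref{metric}) with uniform expansion for any other equation of state, in general relativity, and in the presence of bulk viscosity or a variable cosmological term.

The general solution with non-uniform expansion is not determined here. Theorem \ref{thm2} shows that it includes non-separable magnetized models with positive sources and a free spatial profile.

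\end{document}
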